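\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\bbf}{\mathbf{b}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rs}{\mathcal{R}^*}
\newcommand{\Sim}{\mathcal{S}}

\begin{document}

\title{On rounding and functions of bounded Hardy--Krause variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aistleitner, Pausinger, Svane and Tichy proved that Hardy--Krause variation equals the $\D$-variation generated by the anchored boxes, and that a function for which it is finite is Borel measurable. We give a short proof of both statements from the definitions. It rests on a telescoping sum and a counting argument, and needs no decomposition into completely monotone functions.
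\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The total variation of a function on an interval has many extensions to several variables. In numerical integration the standard one is the Hardy--Krause variation $HK(f)$, owing to the Koksma--Hlawka inequality
\begin{equation}\label{kh}
\bigg|\frac1N\sum_{j=1}^N f(\x_j)-\int_{[0,1]^d}f\,d\mu\bigg|
\le HK(f)\,D_N^*(\x_1,\dots,\x_N;\mu).
\end{equation}
Here $\mu$ is a Borel probability measure and $D_N^*$ is the star discrepancy with respect to $\mu$. In their proof of \eqref{kh}, Aistleitner and Dick \cite{AD} assumed that $f$ is Borel measurable, and noted that this might follow from $HK(f)<\infty$.

A different approach measures the cost of building $f$ from indicator functions of sets in a family $\D$. Starting from ideas of Harman \cite{Har}, Pausinger and Svane \cite{PS} defined the $\D$-variation $V_\D(f)$ in this way. For the family $\Rs$ of boxes anchored at the origin, they showed that $V_{\Rs}(f)=HK(f)$, provided that $f$ is a uniform limit of linear combinations of such indicators. They left open whether this proviso holds whenever $HK(f)<\infty$. Both questions were settled by the main theorem of Aistleitner, Pausinger, Svane and Tichy \cite[Theorems 3.1 and 4.2, Corollary 4.3]{APST}:
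\begin{quote}
\emph{Every $f:[0,1]^d\to\R$ satisfies $HK(f)=V_{\Rs}(f)$. If $HK(f)<\infty$, then $f$ is a uniform limit of linear combinations of indicators of anchored boxes, and is Borel measurable.}
\end{quote}
The point of the theorem is that no one-sided continuity is assumed, so the correspondence with signed measures from \cite{AD} is unavailable. Kroll \cite{Kro} uses this generality to prove limit theorems for stochastic processes.

The only proof of the full theorem known to us is the one in \cite{APST}. It reduces to completely monotone functions by a theorem of Leonov \cite{Leo}, treats dimension one, and compares the increments of a completely monotone function with those on the edges of the cube. It then assembles an approximation over the faces of all dimensions of a partition, and takes the equality of the variations from \cite{PS}. A second proof of measurability in \cite{APST} combines Leonov's theorem, a theorem of Young and Young \cite{YY} on discontinuities, and induction on $d$.

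Our aim is to replace these steps by one construction, applied directly to $f$. In each coordinate, we count the disjoint subintervals of $[0,t)$ across which $f$ can change by more than $\eps$. Collapsing each level set of this count to a point gives a monotone map $p$ of the cube onto a finite set, and $f\circ p$ is the required approximation. Section \ref{sec2} contains the definitions. Approximation and measurability are proved in Section \ref{sec3}, and the equality of the variations, including the part due to \cite{PS}, in Section \ref{sec4}. These proofs use no outside results. In Section \ref{sec5} we recover some known properties, among them the theorem of Young and Young. The Banach algebra theorem of \cite[Section 5]{APST} is an independent result and is not considered here.

Several ingredients are borrowed. Sampling $f$ once in each cell of a product partition, and estimating the error one coordinate at a time, are both done in \cite{APST}. Lemma \ref{tele} is a standard identity; versions of it appear in \cite{Owe,FGS}, and it is also used in \cite{APST}. Counting increments larger than $\eps$ is a familiar device for regulated functions of one variable. The simplification comes from observing that Lemma \ref{tele} bounds this count for all parallel lines at once, whatever the signs of the differences of $f$.

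\section{Two notions of variation}\label{sec2}

We write $\zero=(0,\dots,0)$, $\one=(1,\dots,1)$ and $[\zero,\y]=\prod_i[0,y_i]$. The supremum norm on $[0,1]^d$ is $|\cdot|_\infty$.

\subsection{Hardy--Krause variation}

{\bf Definition.} A \emph{grid} is a product $G=G_1\times\dots\times G_d$ of finite subsets of $[0,1]$, each containing $0$ and $1$. Every finite subset of the cube lies in a grid. If $\y\in G$ and $y_i<1$, let $\y^{+i}$ be the point obtained by moving $y_i$ to the next element of $G_i$. For a function $g$ on $G$, put
\[
D_ig(\y)=\begin{cases}g(\y)-g(\y^{+i})&\text{if }y_i<1,\\ g(\y)&\text{if }y_i=1.\end{cases}
\]
For $f:[0,1]^d\to\R$ and $\y\in G$, put
\[
c_G(f;\y)=D_1\cdots D_df(\y),\qquad u(\y)=\{i\mid y_i<1\}.
\]
A point $\y\in G$ with $u(\y)=u\ne\emptyset$ is the lower corner of a $|u|$-dimensional grid cell in the face $\{\x\mid x_i=1\text{ for }i\notin u\}$, and $c_G(f;\y)$ is the alternating sum of $f$ over the vertices of that cell. The \emph{Hardy--Krause variation} adds up the Vitali variations of $f$ on these faces:
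\[
HK(f)=\sum_{\emptyset\ne u\subseteq\{1,\dots,d\}}\ \sup_G\sum_{\y\in G,\ u(\y)=u}|c_G(f;\y)|.
\]
We denote by $\mathcal{HK}$ the class of functions for which it is finite.

When a cell is cut in two, its alternating sum is the sum of those of the two parts. Hence the inner sums do not decrease when $G$ is refined. Since finitely many grids have a common refinement, the definition can be written as
\begin{equation}\label{hk}
HK(f)=\sup_G HK_G(f),\qquad\text{where}\quad HK_G(f)=\sum_{\y\in G\setminus\{\one\}}|c_G(f;\y)|.
\end{equation}

\medskip\noindent
{\bf A telescoping sum.} On a grid, $f$ can be recovered from its differences.

\begin{lem}\label{tele}
For every $f:[0,1]^d\to\R$, every grid $G$ and every $\x\in G$,
\[
f(\x)=\sum_{\y\in G}c_G(f;\y)\,\ind_{[\zero,\y]}(\x).
\]
\end{lem}

\begin{proof}
Let $S_ig(\x)$ be the sum of $g(\y)$ over those $\y\in G$ with $y_i\ge x_i$ and $y_j=x_j$ for all $j\ne i$. By telescoping, $S_iD_ig=g$. The right-hand side is $S_d\cdots S_1D_1\cdots D_df(\x)=f(\x)$.
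\end{proof}

\subsection{$\D$-variation}

Let $\D$ be a family of Borel subsets of $[0,1]^d$ that includes $\emptyset$ and $[0,1]^d$. Put $h(A)=0$ for these two sets and $h(A)=1$ for all other $A\in\D$; these are the values of the Harman complexity on $\D$. Let $\Sim(\D)$ be the linear span of the functions $\ind_A$, $A\in\D$.

\begin{defi}[Pausinger and Svane \cite{PS}]
For $g\in\Sim(\D)$ and $f:[0,1]^d\to\R$, let
\begin{align*}
V_{\Sim,\D}(g)&=\inf\Big\{\sum_{k=1}^m|\alpha_k|\,h(A_k)\ \Big|\ g=\sum_{k=1}^m\alpha_k\ind_{A_k},\ \alpha_k\in\R,\ A_k\in\D\Big\},\\
V_\D(f)&=\inf\Big\{\liminf_{n}V_{\Sim,\D}(g_n)\ \Big|\ g_n\in\Sim(\D),\ |f-g_n|_\infty\to0\Big\},
\end{align*}
where $\inf\emptyset=\infty$. The class of all $f$ with $V_\D(f)<\infty$ is $\mathcal{V}(\D)$.
\end{defi}

We need only the family $\Rs$ of \emph{anchored boxes} $I_1\times\dots\times I_d$. Here each $I_i$ is an initial segment of $[0,1]$, that is, a possibly empty set of the form $[0,a)$ or $[0,a]$ with $a\in[0,1]$.

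\section{Uniform approximation and Borel measurability}\label{sec3}

In this section we prove the qualitative part of the main theorem.

\begin{thm}\label{approx}
Every $f\in\mathcal{HK}$ is a uniform limit of functions in $\Sim(\Rs)$. In particular, $f$ is Borel measurable.
\end{thm}

By a \emph{rounding} we mean a map $p(\x)=(p_1(x_1),\dots,p_d(x_d))$ in which each $p_i:[0,1]\to[0,1]$ is nondecreasing and takes finitely many values. The following lemma is the main step.

\begin{lem}\label{round}
For every $f\in\mathcal{HK}$ and $\eps>0$ there is a rounding $p$ with $|f-f\circ p|_\infty\le d\eps$.
\end{lem}

\begin{proof}
Fix a coordinate $i$. For $0\le s<t\le1$, call the interval $[s,t)$ \emph{steep} if there are points $\abf,\bbf\in[0,1]^d$, differing only in coordinate $i$, with
\[
a_i=s,\qquad b_i=t,\qquad |f(\abf)-f(\bbf)|>\eps.
\]
A box $[\zero,\y]$ that contains exactly one of $\abf$ and $\bbf$ has $y_i\in[s,t)$. So for any grid $G$ containing both points, Lemma \ref{tele} gives
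\begin{equation}\label{slab}
\eps<\sum_{\y\in G,\ y_i\in[s,t)}|c_G(f;\y)|.
\end{equation}
Given $m$ pairwise disjoint steep intervals, choose one grid containing such a pair $\abf,\bbf$ for each of them. The $m$ sums \eqref{slab} run over disjoint subsets of $G\setminus\{\one\}$, so $m\eps\le HK(f)$ by \eqref{hk}.

For $t\in[0,1]$ we may therefore define $N(t)$ as the largest number of pairwise disjoint steep intervals contained in $[0,t)$. The function $N$ is nondecreasing and takes finitely many values. If $[s,t)$ is steep, then $N(t)>N(s)$, because $[s,t)$ can be added to any disjoint family in $[0,s)$.

Select one point from each nonempty level set of $N$, and let $p_i(t)$ be the selected point with $N(p_i(t))=N(t)$. Like $N$, the map $p_i$ is nondecreasing and takes finitely many values. The numbers $t$ and $p_i(t)$ are never the endpoints of a steep interval. Hence, at every point $\x$ of the cube, replacing $x_i$ by $p_i(x_i)$ changes $f$ by at most $\eps$. Making these replacements for $i=1,\dots,d$ in turn proves the lemma.
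\end{proof}

Note that a level set of $N$ may be any kind of interval, including a single point. This is why the discontinuities of $f$ need no separate treatment.

\begin{proof}[Proof of Theorem \ref{approx}]
Let $p$ be a rounding and $G$ a grid containing its range. Applying Lemma \ref{tele} at the point $p(\x)$, for each $\x\in[0,1]^d$, gives
\begin{equation}\label{expand}
f\circ p=\sum_{\y\in G}c_G(f;\y)\,\ind_{A_\y},\qquad A_\y=\prod_{i=1}^d\{t\in[0,1]\mid p_i(t)\le y_i\}.
\end{equation}
Each $A_\y$ belongs to $\Rs$, since the $p_i$ are nondecreasing. Thus $f\circ p\in\Sim(\Rs)$. By Lemma \ref{round}, $f$ is the uniform limit of a sequence of such functions. They are Borel measurable, and hence so is $f$.
\end{proof}

\section{Equality of Hardy--Krause and $\Rs$-variation}\label{sec4}

We now complete the proof of the main theorem. One inequality can be read off from \eqref{expand}, and the other reduces to the case of a single box.

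\begin{thm}\label{equal}
Every $f:[0,1]^d\to\R$ satisfies $HK(f)=V_{\Rs}(f)$, the value $\infty$ being allowed. In particular, $\mathcal{HK}=\mathcal{V}(\Rs)$.
\end{thm}

\begin{proof}
To show $V_{\Rs}(f)\le HK(f)$, we may assume $f\in\mathcal{HK}$. In \eqref{expand} we have $A_\one=[0,1]^d$, so $h(A_\one)=0$. Therefore every rounding $p$ satisfies
\[
V_{\Sim,\Rs}(f\circ p)\le HK_G(f)\le HK(f),
\]
and the inequality follows from Lemma \ref{round}.

For the converse, fix a grid $G$ and let $A=\prod_iI_i\in\Rs$ be nonempty. The function $\ind_A$ is the product of the factors $\ind_{I_i}(x_i)$, and $D_i$ turns the $i$-th factor into the indicator of the single point $\max(G_i\cap I_i)$. So $c_G(\ind_A;\cdot)$ is the indicator of one grid point, and this point is $\one$ if $A=[0,1]^d$. Hence $HK_G(\ind_A)\le h(A)$, which is also true for $A=\emptyset$. By the triangle inequality, $HK_G(g)\le V_{\Sim,\Rs}(g)$ for all $g\in\Sim(\Rs)$.

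Now $HK_G$ is a continuous function of the finitely many values on $G$. If $g_n\in\Sim(\Rs)$ converge uniformly to $f$, it follows that
\[
HK_G(f)=\lim_nHK_G(g_n)\le\liminf_nV_{\Sim,\Rs}(g_n).
\]
Taking the infimum over all such sequences, and then the supremum over $G$, gives $HK(f)\le V_{\Rs}(f)$.
\end{proof}

\section{Further properties}\label{sec5}

We close with two known results that follow quickly from Theorem \ref{approx}. Recall that $f$ is \emph{completely monotone} if its alternating sum over the vertices of any axis-parallel box of dimension $1,\dots,d$ is nonnegative, the upper corner being counted with a plus sign.

\begin{cor}[{\cite[Theorem 3.2]{APST}}]
A completely monotone function $f:[0,1]^d\to\R$ belongs to $\mathcal{HK}$, and so is Borel measurable.
\end{cor}

\begin{proof}
For fixed $u\ne\emptyset$, we have $(-1)^{|u|}c_G(f;\y)\ge0$ whenever $u(\y)=u$. These numbers add up to the alternating sum over the vertices of the corresponding face of the cube, which does not depend on $G$. Hence $HK(f)<\infty$.
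\end{proof}

The next statement goes back to Young and Young \cite{YY}. In \cite[Section 3]{APST} it is an input to the proof of measurability.

\begin{cor}
The discontinuities of a function $f\in\mathcal{HK}$ are covered by countably many hyperplanes of the form $x_i=a$.
\end{cor}

\begin{proof}
Each function in $\Sim(\Rs)$ is locally constant outside finitely many such hyperplanes. The uniform limit of a sequence is continuous at every point where all its terms are continuous.
\end{proof}

\begin{rem}
Sections \ref{sec2}--\ref{sec4} never use the order of the values of $f$. Theorems \ref{approx} and \ref{equal} therefore hold, with the same proofs, for functions with values in any normed space $E$. One reads $|\cdot|$ as the norm and takes the coefficients $\alpha_k$ in $E$.
\end{rem}

\end{document}
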